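\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf Separating a general $Z'$ from anomalous gauge\\[0.3cm]
couplings at LC: exact degeneracies\\[0.3cm]
and optimal running}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2cm}
\begin{abstract}
\noindent
We determine when a general $Z'$ can be distinguished, in
$e^+e^-\to W^+W^-$, from a model in which all five C- and P-conserving
anomalous gauge couplings are free. At one energy, the polarized
production-angle distributions leave an open set of $Z'$ parameters exactly
degenerate, and the decay angles reduce this set to two lines. Two energies
remove every degeneracy, including that of the sequential $Z'$, so far
regarded as unidentifiable in this channel. We also derive in closed form an
analysis-independent limit on the significance of the separation, and the
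energies and luminosities that maximize it at high energy. In that regime,
for weak signals and full polarization, three angular moments reach at least
30\% of the limit for every $Z'$, and 85\% for the sequential one.
\end{abstract}
\end{titlepage}

\section{Introduction}

Pankov, Paver and Verzegnassi \cite{ppv} showed that polarized $W$-pair
production at a Linear Collider (LC) bounds the two parameters
$\Delta_\gamma$ and $\Delta_Z$ which describe an arbitrary $Z'$. They also
proposed criteria, based on the production angle, for a partial separation
of the $Z'$ from anomalous gauge couplings (AGC). The residual ambiguity was
left to the two-fermion channels, whose correlation with $W^+W^-$ had been
studied in \cite{crv}.

The most complete treatment of this identification problem known to us is
that of Andreev, Moortgat-Pick, Osland, Pankov and Paver \cite{amopp}. Their
numerical analysis, which switches on the anomalous couplings one at a time,
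concludes that all $Z'$ models can be separated from AGC in this process,
except those with the couplings of the sequential Standard Model (SSM).

Two other lines of work are relevant. Diehl, Nachtmann and Nagel \cite{dnn}
computed numerically, at fixed energy and in linear approximation, the
optimal errors on all trilinear couplings, among them the one that plays the
role of $\Delta_\gamma$. Effective-Lagrangian studies \cite{bcrs,zhang}
showed that the terms of the amplitude which grow with $s$ do not
distinguish trilinear couplings from modified fermion vertices. Neither line
gives the exact degeneracies, or the best separation obtainable when the
energies can be chosen.

Our aim is to solve these two problems, with all five anomalous couplings
free at once. In Sect.~2 we classify the degeneracies. We find that no
criterion based on the production angle at one energy can identify a $Z'$ of
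the size considered in \cite{ppv}. On the other hand, two energies identify
every $Z'$ of finite mass, so that the SSM exception of \cite{amopp}
disappears. In Sect.~3 we derive the limit on the significance of the
identification, and the run plan that maximizes it.

We work in Born approximation, with on-shell $W$'s, massless fermions,
longitudinal beam polarization and statistical errors only. As in
\cite{ppv,amopp}, the anomalous couplings are real constants, and the two
hypotheses share the neutrino-exchange amplitude and the values of $\alpha$,
$s_W=\sin\theta_W$, $M_W$ and $M_Z$. Sect.~4 contains our conclusions, and
the angular moments are calculated in an Appendix. All numbers are
evaluations of closed formulae, with $\alpha=1/128$, $s_W^2=0.23$ and
$M_W=c_WM_Z=80$~GeV.

\section{Derivation of the exact degeneracies for general $Z'$ parameters}

Let $\theta$ be the $W^-$ production angle, and put $z=\cos\theta$,
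$\gamma=\sqrt s/2M_W>1$, $\beta^2=1-1/\gamma^2$ and
$D=1+\beta^2-2\beta z$. For electron helicity $\tau/2$ ($\tau=\pm$) and
$W^-,W^+$ helicities $\lambda,\bar\lambda$, the amplitudes of \cite{hpzh},
as given in Eqs.~(18)--(20) and Table~1 of \cite{dnn}, are
\begin{equation}
\psi^\tau_{\lambda\bar\lambda}=d^{J}_{\tau,\lambda-\bar\lambda}(\theta)
\left[-\beta A^\tau_{\lambda\bar\lambda}+\delta_{\tau,-}\frac{n}{\beta}
\left(B_{\lambda\bar\lambda}-\frac{C_{\lambda\bar\lambda}}{D}\right)\right],
\quad
\frac{d\sigma^\tau}{dz}=\frac{\pi\alpha^2\beta}{s}
\sum_{\lambda\bar\lambda}(\psi^\tau_{\lambda\bar\lambda})^2 .
\label{amp}
\end{equation}
Here $n=1/(2s_W^2)$, $J=\max(1,|\lambda-\bar\lambda|)$, and a sign
$(-1)^{\bar\lambda}$ has been absorbed in the $W^+$ states. The coefficients
are listed in Tab.~1.

\begin{table}[h]
\centering
\caption{Coefficients in Eq.~(\ref{amp}). The label $\tau$ on $A$, $G$, $x$,
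$y$ is omitted.}
\vspace{2mm}
\begin{tabular}{|c|c|c|c|}
\hline
$(\lambda\bar\lambda)$ & $A$ & $B$ & $C$\\ \hline
$(00)$ & $A_L=(1+2\gamma^2)G+2\gamma^2x$ & $2\gamma^2$ & $2/\gamma^2$\\
$(++),(--)$ & $A_T=G+2\gamma^2y$ & $1$ & $1/\gamma^2$\\
$(+0),(0-)$ & $A_M=\gamma(2G+x+y)$ & $2\gamma$ & $2(1+\beta)/\gamma$\\
$(0+),(-0)$ & $A_M$ & $2\gamma$ & $2(1-\beta)/\gamma$\\
$(+-),(-+)$ & $0$ & $0$ & $2\sqrt2\,\beta$\\ \hline
\end{tabular}
\end{table}

To specify the couplings, let $\chi=s/(s-M_Z^2)$, $\omega_+=1-2s_W^2$ and
$\omega_-=2s_W^2$. The $Zee$ couplings are $g^+=\tan\theta_W$ and
$g^-=-\omega_+g^+/\omega_-$, so that
\begin{equation}
\omega_++\omega_-=1,\qquad \omega_+g^++\omega_-g^-=0 .
\label{omega}
\end{equation}
Then $G^\pm=g_s^\pm+\delta^\pm$, where $g_s^\pm=1-\cot\theta_W\,g^\pm\chi$
is the Standard Model (SM) value. In particular, $g_s^+=-\chi M_Z^2/s$. In
the notation of \cite{ppv} the two hypotheses are
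\begin{align}
Z':\quad&\delta^\pm=\Delta_\gamma-\Delta_Zg^\pm\chi,\qquad x^\pm=y^\pm=0;
\label{zp}\\
{\rm AGC}:\quad&\delta^\pm=-\delta_Zg^\pm\chi,\quad
x^\pm=x_\gamma-x_Zg^\pm\chi,\quad y^\pm=y_\gamma-y_Zg^\pm\chi .
\label{agc}
\end{align}
By (\ref{omega}), the combination $\omega_+\delta^++\omega_-\delta^-$ equals
$\Delta_\gamma$ for the $Z'$ and vanishes for AGC. At one energy the four
numbers $x^\pm,y^\pm$ in (\ref{agc}) are independent. Tab.~1 shows that, at
given $G$, they let $(A_L,A_T,A_M)$ range over the whole plane
\begin{equation}
2\gamma A_M-A_L-A_T=2(\gamma^2-1)\,G .
\label{plane}
\end{equation}

In statements about one energy, $\Delta_\gamma$ and $\Delta_Z$ are arbitrary
real numbers. To compare different energies we use, as in \cite{ppv,amopp},
the expression of first order in the $Z$--$Z'$ mixing angle $\phi$. For a
narrow heavy state of mass $M_2>\sqrt s$, with arbitrary electron couplings
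$v'$ and $a'$, it reads
\begin{equation}
\delta^\pm=k^\pm\left(\chi+\frac{s}{M_2^2-s}\right)
=k^\pm\chi\,\frac{M_2^2-M_Z^2}{M_2^2-s},\qquad
k^\pm=-\phi\cot\theta_W(v'\mp a').
\label{mix}
\end{equation}
We put $\Delta_0=\omega_+k^++\omega_-k^-$. The SSM-like models are those
with $\Delta_0=0$. No expansion of the cross sections in the couplings is
made in this section.

A run with luminosity $L$ and polarizations $P_L,\bar P_L$ measures
$L^+d\sigma^++L^-d\sigma^-$, where $L^\pm=L(1\pm P_L)(1\mp\bar P_L)/4$. Two
runs with different ratios $L^+/L^-$ determine $d\sigma^+$ and $d\sigma^-$
separately, and we assume this information unless otherwise stated.

We begin with the production angle alone. Since
$(d^1_{\tau,0})^2=(1-z^2)/2$ and $d^1_{\tau,\pm1}=(1\pm\tau z)/2$,
\begin{equation}
\sum(\psi^+)^2=\beta^2\left[\tfrac12(1-z^2)(A_L^2+2A_T^2)
+(1+z^2)A_M^2\right].
\label{right}
\end{equation}
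For $\tau=-$, the $A^2$ and $AB$ terms are again combinations of $1$ and
$z^2$. The $AC$ term is $2n/D$ times
\[
(1-z^2)\frac{A_L+A_T}{\gamma^2}+\frac{2A_M}{\gamma}(1+z^2-2\beta z).
\]
Using (\ref{plane}), we obtain
\begin{equation}
\sum(\psi^-)^2=U(z)+q_0+q_1z^2+\frac{4n}{D}
\left[\frac{2A_M}{\gamma}(1-\beta z)-\beta^2G\,(1-z^2)\right],
\label{left}
\end{equation}
where $U$ is the same for all models and $q_0,q_1$ do not depend on $z$. An
equivalent four-term expansion is given in \cite{pp}. The polynomials
$z^2D$, $1-z^2$, $D$ and $1-\beta z$ are linearly independent, because their
degrees are $3,2,1,1$ and the last two are not proportional. Hence
$d\sigma^-/dz$ determines $G^-$ and $A_M^-$. So does the unpolarized
distribution, since (\ref{right}) contains only $1$ and $z^2$.

Now fix a $Z'$, and denote its value of $G^+$ by $G'$. An AGC model with the
same $d\sigma^-/dz$ must have the same $\delta^-$. This fixes $\delta_Z$, and
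therefore
\begin{equation}
G^+_{\rm AGC}=G'-\Delta_\gamma/\omega_+ .
\label{gagc}
\end{equation}
With this $\delta_Z$ and $x^-=y^-=0$, all left-handed amplitudes agree, and
$x^+,y^+$ are still free. Let $G'\neq0$, $R=1-\Delta_\gamma/(\omega_+G')$ and
$N=(1+2\gamma^2)^2+2$. By (\ref{right}) and (\ref{plane}), the right-handed
distributions agree precisely when
\begin{equation}
\begin{gathered}
A_M=\pm2\gamma G',\qquad A_L^2+2A_T^2=NG'^2,\\
A_L+A_T=2G'\left[\pm2\gamma^2-(\gamma^2-1)R\right].
\end{gathered}
\label{twin}
\end{equation}
On the ellipse given by the second equation, $A_L+A_T$ takes all values of
modulus up to $|G'|\sqrt{3N/2}$. We have thus shown the following.

\medskip\noindent
{\it i) A $Z'$ with $G'\ne0$ has exactly the same $d\sigma^+/dz$ and
$d\sigma^-/dz$ as some AGC model if and only if}
\begin{equation}
\left|\,2\gamma^2-(\gamma^2-1)|R|\,\right|\le\sqrt{3N/8}\,.
\label{cond}
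\end{equation}

At $R=1$ the inequality is strict, since
$3N/8-(\gamma^2+1)^2=(2\gamma^2-1)^2/8$. At every energy, therefore, it holds
in a whole neighbourhood of the SM point. At $\sqrt s=500$~GeV it becomes
$0.790\lesssim|R|\lesssim3.666$. There $g_s^+=-0.0344$, and in the rectangle
\[
|\Delta_\gamma|\le0.003,\qquad|\Delta_Z|\le0.006
\]
one has $|G'|>0.0279$ and $|R-1|<0.2$. The entire rectangle is degenerate,
and it is 1.5 times larger in each direction than the sensitivity limits of
\cite{ppv}.

As an illustration take $\Delta_\gamma=0.003$ and $\Delta_Z=0$, a $Z'$ which
is detectable according to \cite{ppv} and is not SSM-like. A solution of
(\ref{twin}) is
\[
(\delta_Z,x_\gamma,x_Z,y_\gamma,y_Z)\simeq
(4.52,\ 3.27,\ -4.93,\ 2.73,\ -4.11)\times10^{-3}.
\]
These couplings are of the same order as the signal. All the observables of
\cite{ppv}, including the `orthogonal' ones, take identical values in the two
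models. A scan over one coupling at a time does not encounter such solutions.

We next include the decays. Let $(\vartheta,\varphi)$ be the direction of the
fermion in the $W^-$ rest frame, and $(\bar\vartheta,\bar\varphi)$ that of the
antifermion in the $W^+$ rest frame. In both frames the polar axis is the
$W^-$ flight direction, and azimuths are measured from the production plane.
The five-fold distribution follows from (\ref{amp}) on replacing
$\sum\psi^2$ by $|F|^2$, where \cite{hpzh}
\begin{equation}
F^\tau=\frac{3}{4\pi}\sum_{\lambda\bar\lambda}\psi^\tau_{\lambda\bar\lambda}\,
e^{i\lambda\varphi-i\bar\lambda\bar\varphi}\,
d^1_{\lambda,-1}(\vartheta)\,d^1_{-\bar\lambda,1}(\bar\vartheta).
\label{decay}
\end{equation}
The nine decay functions in this sum, with the factor $3/4\pi$, are
orthonormal. The distribution of the lepton from the $W^-$ determines, at
each $z$, the spin density matrix
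$\rho_{\lambda\lambda'}=\sum_{\bar\lambda}
\psi_{\lambda\bar\lambda}\psi_{\lambda'\bar\lambda}$.

Suppose that the two models have the same $\rho^\pm(z)$. For $\tau=-$ we
already know that $G$ and $A_M$ agree, so $\rho_{00}$ shows that
$\psi_{00}^2$ agrees. The bracket in (\ref{amp}) is a rational function of
$z$ with a fixed nonzero pole term, and so cannot change its overall sign.
Thus $A_L$ agrees, and by (\ref{plane}) so does $A_T$. For $\tau=+$,
\begin{equation}
\rho_{+0}=-\frac{\beta^2\sin\theta}{2\sqrt2}\,A_M
\left[(1+z)A_L+(1-z)A_T\right].
\end{equation}
Together with (\ref{right}), this fixes $A_M^2$, $A_MA_L$ and $A_MA_T$. If
$G'\ne0$, the right-handed amplitudes therefore agree up to a common sign. If
$G'=0$, they all vanish by (\ref{right}). In either case
\begin{equation}
G^+_{\rm AGC}=\pm G' .
\label{sign}
\end{equation}
Conversely, if (\ref{gagc}) satisfies (\ref{sign}), the AGC model with
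$x^\pm=y^\pm=0$ has the same $|F^\pm|^2$ as the $Z'$. This gives the second
result.

\medskip\noindent
{\it ii) At one energy, the production angle and the decay angles of one
lepton distinguish a $Z'$ from all AGC models unless
\begin{equation}
\Delta_\gamma=0\qquad\mbox{or}\qquad
\Delta_\gamma=2\omega_+\left(g_s^++\Delta_\gamma-\Delta_Zg^+\chi\right).
\label{lines}
\end{equation}
On these two lines, no observable with longitudinally polarized beams does.}
\medskip

The first line is the SSM exception of \cite{amopp}. On the second, the $Z'$
and the AGC model have opposite right-handed amplitudes. The lines cross at
$\Delta_Z=-\cot\theta_WM_Z^2/s$, which is $-0.06$ at 500~GeV but only
$-1.7\times10^{-3}$ at 3~TeV.

Finally, suppose that one AGC model imitates the $Z'$ of Eq.~(\ref{mix}) at
two different energies. For AGC the ratio $\delta^-/\chi$ is constant, while
for the $Z'$ it is strictly monotonic in $s$ unless $k^-=0$. Hence $k^-=0$ and
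$\delta_Z=0$, so that $G^+_{\rm AGC}=g_s^+$. If $k^+\ne0$, the upper sign in
(\ref{sign}) is impossible. The lower sign requires
\[
s\left[k^+(M_2^2-M_Z^2)+2M_Z^2\right]=2M_Z^2M_2^2 ,
\]
which holds for at most one value of $s$. We conclude:

\medskip\noindent
{\it iii) Measured at any two different energies, the distributions in ii)
distinguish every $Z'$ with $(k^+,k^-)\neq(0,0)$ and finite $M_2$ from all
AGC models. If $k^-\ne0$, as for the SSM, the unpolarized production-angle
distributions already suffice.}

\section{Comparison of run plans and limit on the identification reach}

We now ask how much luminosity the separation needs. For two hypotheses with
expected event densities $\nu$ and $\nu'$, define the significance by
\begin{equation}
{\cal S}^2=4\sum_{\rm runs}\int\left(\sqrt{\nu}-\sqrt{\nu'}\right)^2 .
\label{sig}
\end{equation}
For small deviations this is the usual $\sum(\Delta N)^2/N$ with arbitrarily
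fine bins. For any deviation, the overlap $\int\sqrt{dP\,dP'}$ of the two
Poisson likelihoods is $\exp(-{\cal S}^2/8)$, so no test is effective when
$\cal S$ is small. Being a Hellinger distance, $\cal S$ cannot be increased
by cuts, binning, smearing or a common background. The identification
significance ${\cal S}_{\rm id}$ of a given $Z'$ is the infimum of $\cal S$
over the five anomalous couplings.

In each run, $\sqrt\nu$ is proportional to the length of the vector
$(\sqrt{L^+}F^+,\sqrt{L^-}F^-)$. By the triangle inequality, the integrand of
(\ref{sig}) is at most the event density computed with the {\it difference}
of the two amplitudes, in which neutrino exchange cancels. Let
$\hat\delta,\hat x,\hat y$ denote the $Z'$ couplings minus the AGC ones.
Integrating over the decay angles, and using
$\int(d^1_{\tau,m})^2dz=2/3$, we find
\begin{equation}
{\cal S}^2\le4\varepsilon_W\,\sigma_0\sum_{i,\tau}L_i^\tau\,\beta_i^3\,
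|u^\tau(s_i)|^2,\qquad
\sigma_0=\frac{2\pi\alpha^2}{3M_W^2}\simeq7.8\ {\rm pb}.
\label{bound}
\end{equation}
Here $i$ labels the runs and $\varepsilon_W$ is the branching fraction of the
channels used. The components of $u$ are the differences of $A_L/2\gamma$,
$A_T/\sqrt2\gamma$ and $A_M/\gamma$:
\begin{equation}
u_L=\gamma(\hat\delta+\hat x)+\frac{\hat\delta}{2\gamma},\qquad
u_T=\sqrt2\gamma\hat y+\frac{\hat\delta}{\sqrt2\gamma},\qquad
u_M=2\hat\delta+\hat x+\hat y .
\label{u}
\end{equation}
Eq.~(\ref{bound}) is a finite-deviation form of the quantum bound on Fisher
information \cite{bc}, which has been applied to colliders in \cite{ai}.
Writing ${\cal L}=\sum_{i,\tau}L_i^\tau$, we have
\begin{equation}
{\cal S}_{\rm id}^2\le4\varepsilon_W{\cal L}\,\sigma_0\,K,\qquad
K=\min_{\rm AGC}\sum_{i,\tau}\frac{L^\tau_i}{\cal L}\,\beta_i^3\,
|u^\tau(s_i)|^2 .
\label{K}
\end{equation}
We denote by $f=\sum_iL_i^+/{\cal L}$ the right-handed fraction of the run
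plan.

Consider first a single energy. Varying $\hat x$ and $\hat y$ moves $u$ over
the plane
\[
u_M-u_L/\gamma-u_T/(\sqrt2\gamma)=\beta^2\hat\delta ,
\]
whose squared distance from the origin is
$\beta^4\hat\delta^2/(1+3/(2\gamma^2))$. Varying $\delta_Z$ moves
$\hat\delta^\pm$ along the line
$\omega_+\hat\delta^++\omega_-\hat\delta^-=\Delta_\gamma$. On this line the
minimum of $f(\hat\delta^+)^2+(1-f)(\hat\delta^-)^2$ is $H(f)\Delta_\gamma^2$,
where
\begin{equation}
H(f)=\left[\frac{\omega_+^2}{f}+\frac{\omega_-^2}{1-f}\right]^{-1}
\le H(\omega_+)=1,\qquad H(0)=H(1)=0 .
\end{equation}
At one energy, therefore, we have exactly
\begin{equation}
K=\beta^7\,\frac{2\gamma^2}{2\gamma^2+3}\,H(f)\,\Delta_\gamma^2 .
\label{K1}
\end{equation}

Next allow any set of energies, but let $M_2\to\infty$ at fixed $k^\pm$.
Choose $\delta_Z$ such that $k^++\delta_Zg^+=k^-+\delta_Zg^-$. By
(\ref{omega}) the common value is $\Delta_0$. Take also $x_\gamma=\Delta_0$
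and $x_Z=y_\gamma=y_Z=0$. Then $\hat\delta=\chi\Delta_0$, $\hat x=-\Delta_0$
and $\hat y=0$ for both helicities. With $h=1/\gamma^2$ and
$r=M_Z^2/M_W^2<4/3$,
\begin{align*}
\frac{\beta^3|u|^2}{\Delta_0^2}
&=(1-h)^{3/2}\,\frac{(1+rh/4)^2+\frac h4\left[(1+r/2)^2+2\right]}{(1-rh/4)^2}\\
&\le(1-h)^{3/2}\frac{1+2h}{(1-h/3)^2}\le(1-h)^{5/6}(1+2h)<1.2 .
\end{align*}
We have used $1-h/3\ge(1-h)^{1/3}$. The last function has its maximum, 1.19,
at $h=7/22$. Hence:

\medskip\noindent
{\it iv) At one energy, the limit (\ref{K}) is given by (\ref{K1}). For
$M_2\to\infty$, every analysis of every run plan, at whatever energies,
satisfies}
\begin{equation}
{\cal S}_{\rm id}^2\le4.8\,\varepsilon_W{\cal L}\,\sigma_0\,\Delta_0^2 .
\label{ceiling}
\end{equation}

The corresponding limit for {\it discovery} has
$|u|^2\simeq\gamma^2\delta^2$ and grows like $s$. The identification of a
very heavy $Z'$ does not share this growth. For example, the configuration of
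\cite{amopp} ($500~{\rm fb}^{-1}$, $P_L=\pm0.8$, $\bar P_L=\mp0.5$,
$\varepsilon_W=0.3$) has ${\cal L}=350~{\rm fb}^{-1}$. To reach
${\cal S}_{\rm id}=2$ one then needs $|\Delta_\gamma|>1.4\times10^{-3}$ at
500~GeV and, for $M_2\to\infty$, $|\Delta_0|>1.0\times10^{-3}$ at any
energies.

For finite $M_2$ the propagator supplies further information. Its use at
several energies is familiar from fermion-pair production \cite{rizzo}, and
the maximization of $K$ is a problem of optimal discriminating design in the
sense of \cite{af}. Let $\sqrt{s_m}=2M_W\gamma_m$ be the highest available
energy, and put
\[
\xi=\frac{s_m}{M_2^2}<1,\qquad E=\sqrt{\frac{s}{s_m}},\qquad
p(E)=\frac{s}{M_2^2-s}=\frac{\xi E^2}{1-\xi E^2}.
\]
We allow all plans with $E_0\le E\le1$, for an arbitrary fixed
$E_0\in(0,\frac12]$, and take $\gamma_m$ large.

We first need the best approximation of $p$ by a constant, with weight $E$.
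With $\zeta=\sqrt{1-\xi}$, define
\begin{equation}
E_*=\frac1{1+\zeta},\qquad \Phi=\frac{1-\zeta}{2\zeta^2},\qquad
p_*=(1+2\zeta)\Phi .
\label{star}
\end{equation}
Then $p(E_*)=\zeta\Phi$ and $p(1)=2(1+\zeta)\Phi$. The function
$E[p_*-p(E)]$ is concave. It equals $0$, $\Phi$ and $-\Phi$ at $E=0$, $E_*$
and $1$, respectively. Its derivative $p_*-p-2p(1+p)$ vanishes at $E_*$.
Consequently
\begin{equation}
E\,|p(E)-p_*|\le\Phi\qquad(0\le E\le1).
\label{cheb}
\end{equation}
Give the points $E_*$ and $1$ the weights
\begin{equation}
\mu_*=\frac1{1+E_*},\qquad\mu_1=\frac{E_*}{1+E_*}.
\label{weights}
\end{equation}
Since $\mu_*E_*=\mu_1$, the following quadratic function of $c$ is stationary
at $c=p_*$, and so
\begin{equation}
\min_c\left\{\mu_*E_*^2[p(E_*)-c]^2+\mu_1[p(1)-c]^2\right\}=\Phi^2 .
\label{two}
\end{equation}
We call ${\cal P}_f$ the plan that uses these two energies, with the
luminosity shares (\ref{weights}) and right-handed fraction $f$ at each.

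Now describe the anomalous couplings by
\[
\kappa^\pm=k^\pm+\delta_Zg^\pm,\qquad
X^\pm=x_\gamma-x_Zg^\pm-\kappa^\pm,\qquad Y^\pm=y_\gamma-y_Zg^\pm .
\]
These six numbers are subject only to
$\omega_+\kappa^++\omega_-\kappa^-=\Delta_0$. For each helicity,
\[
\hat\delta=\kappa\chi+kp,\qquad \hat x=-\kappa-X+x_Zg(\chi-1),\qquad
\hat y=-Y+y_Zg(\chi-1).
\]
Here $\chi-1=O(\gamma^{-2})$, while $x_Z$ and $y_Z$ are fixed linear
combinations of $\kappa^\pm+X^\pm$ and of $Y^\pm$. Substitution in (\ref{u})
gives
\begin{equation}
\begin{gathered}
\bar u\equiv\left(\gamma(kp-X),\ -\sqrt2\gamma Y,\ \kappa\right),\\
|u-\bar u|\le C\left(|\kappa|/\gamma_m+|k|\,p(1)+|X|+|Y|\right).
\end{gathered}
\label{ubar}
\end{equation}
On the right, moduli are maximized over the two helicities, and $C$ denotes
a constant depending only on $E_0$ and on SM parameters.

The error in (\ref{ubar}) can be bounded by $\bar u$ itself. Let $W$ be the
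largest value of $|\bar u|$ at the four points $E\in\{E_*,1\}$, $\tau=\pm$.
Since $E_*\ge\frac12$,
\[
|\kappa|\le W,\quad |Y|\le\frac W{\gamma_m},\quad
|kp(1)-X|\le\frac W{\gamma_m},\quad|kp(E_*)-X|\le\frac{2W}{\gamma_m}.
\]
As $p(E_*)\le p(1)/4$, the last two inequalities imply
$|k|p(1)\le4W/\gamma_m$ and $|X|\le5W/\gamma_m$. Therefore
\begin{equation}
|u-\bar u|\le CW/\gamma_m
\label{err}
\end{equation}
at all allowed energies, for all $k^\pm$ and $\xi$, and for anomalous
couplings of any size.

The mean of $|\bar u|^2$ over ${\cal P}_f$ is minimized separately in $X$,
$Y$ and $\kappa$. By (\ref{two}) its minimum is
\begin{equation}
Q(f)=\gamma_m^2\Phi^2\left[f(k^+)^2+(1-f)(k^-)^2\right]+H(f)\,\Delta_0^2 .
\label{Q}
\end{equation}
For fixed $0<f<1$ this mean is at least $\frac13\min(f,1-f)W^2$. Then
(\ref{err}) and $\beta^3=1+O(\gamma_m^{-2})$ give
$K=Q(f)[1+O(1/\gamma_m)]$ for the plan ${\cal P}_f$.

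To compare with all other plans, let $Q_{\max}=\max_{0\le f\le1}Q(f)$. We use
the minimax theorem \cite{sion}: a maximum over a simplex commutes with an
infimum over a convex set, for a continuous function that is linear in the
first variable and convex in the second. It gives
\[
Q_{\max}=\min_\kappa\max_{\tau}
\left[\gamma_m^2\Phi^2(k^\tau)^2+(\kappa^\tau)^2\right].
\]
Take the minimizing $\kappa$, together with $X^\pm=k^\pm p_*$ and $Y^\pm=0$.
By (\ref{cheb}), this one AGC model has $|\bar u|^2\le Q_{\max}$ at every
energy and for both helicities. Hence, by (\ref{err}), every plan has
$K\le Q_{\max}(1+C/\gamma_m)$.

In the other direction, the same theorem shows that the largest $K$ among
plans supported on the four points is the infimum, over AGC, of the largest
of the four values of $\beta^3|u|^2$. This is at least
$Q_{\max}(1-C/\gamma_m)$, by (\ref{err}) and because $W^2\ge Q(f)$ for every
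$f$. We have obtained our main result.

\medskip\noindent
{\it v) The supremum of $K$ over all run plans with $E_0\le E\le1$ is
\begin{equation}
K_{\max}=\left[1+O(1/\gamma_m)\right]\,\max_{0\le f\le1}Q(f),
\label{main}
\end{equation}
uniformly in the $Z'$ couplings and in $M_2>\sqrt{s_m}$. Two energies,
$\sqrt{s_m}$ and $\sqrt{s_m}/(1+\sqrt{1-s_m/M_2^2})$, suffice to reach it to
this accuracy. To leading order, their luminosities can be taken inversely
proportional to the energies, as in (\ref{weights}).}
\medskip

For $M_2^2\gg s_m$ one has $E_*\simeq\frac12$ and $\Phi\simeq\xi/4$. The
choice of energies is then independent of the $Z'$: two thirds of the
luminosity go to half the maximum energy. The first term of (\ref{Q}) grows
like $s_m^3/(M_W^2M_2^4)$, and it is positive for the SSM.

The proof also covers the $SU(2)\times U(1)$ invariant three-parameter model,
in which $x_Z=-x_\gamma\tan\theta_W$ and $y_Z=y_\gamma\cot\theta_W$. There
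$X^\pm$ are still arbitrary and $Y^\pm=0$ is allowed, but
$(\kappa^+,\kappa^-)=(1,\frac12)\Delta_0/c_W^2+O(|X|)$. The only change in
(\ref{Q}) and (\ref{main}) is that $H(f)$ becomes $(1+3f)/(4c_W^4)$.

It remains to see how much of the limit is accessible through the decays. In
the Appendix we analyze three bounded angular moments for each electron
helicity, using semileptonic events without quark-flavour tagging. They
retain fractions $\eta_L,\eta_T,\eta_M$ of the terms $u_L^2,u_T^2,u_M^2$ in
(\ref{bound}), with $\eta_T^\pm>0$ and
\begin{equation}
\eta_L^+=1,\qquad\eta_M^+=25/128,\qquad
\eta_L^-\simeq0.154,\qquad\eta_M^-\simeq0.094 .
\label{etas}
\end{equation}
Repeating the derivation of (\ref{Q}) with these factors, we obtain:

\medskip\noindent
{\it vi) Take the plan ${\cal P}_f$, with fixed $0<f<1$ and fully polarized
beams. To leading order in $k^\pm$, and then for $\gamma_m\to\infty$,}
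\begin{multline}
\frac{{\cal S}_{\rm id}^2}{4\varepsilon_W{\cal L}\sigma_0}\ge[1-o(1)]
\Bigg\{\gamma_m^2\Phi^2\left[\eta_L^+f(k^+)^2+\eta_L^-(1-f)(k^-)^2\right]\\
+\Delta_0^2\left[\frac{\omega_+^2}{\eta_M^+f}
+\frac{\omega_-^2}{\eta_M^-(1-f)}\right]^{-1}\Bigg\}.
\label{real}
\end{multline}

The braces are at least $0.093\,Q(f)$. Thus, for every $Z'$, these moments
reach at least 30\% of the largest significance allowed by (\ref{K}) and
(\ref{main}). For the SSM one has $k^+=-\phi$ and
$k^-=\phi\,\omega_+/\omega_-$. Taking $f$ close to 1, the fraction approaches
$\omega_-/\omega_+\simeq85\%$.

As an illustration, consider the SSM with $M_2=6$~TeV at a machine with
$\sqrt{s_m}=3$~TeV. The best second energy is 1.6~TeV, with 65\% of the
luminosity, and $\gamma_m\Phi\simeq1.7$. For ${\cal L}=2.5~{\rm ab}^{-1}$ and
$\varepsilon_W=0.3$, the leading term of the limit corresponds to
${\cal S}_{\rm id}=2$ at $|\phi|\simeq2\times10^{-4}$. This is about
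$M_Z^2/M_2^2$, the natural size of the mixing angle.

\section{Concluding remarks}

Within the models of \cite{ppv,amopp}, the $W^+W^-$ channel alone separates
every $Z'$ of finite mass that affects it from all anomalous gauge couplings.
One energy is not enough. The production angle leaves the region
(\ref{cond}) degenerate, and the decay angles still leave the two lines
(\ref{lines}). Two energies remove all degeneracies, and further energies do
not raise the limit (\ref{main}) at leading order.

These results concern identification, and do not change the published
discovery bounds. They require the anomalous couplings to be constants, since
form factors with arbitrary $s$-dependence could reproduce (\ref{mix})
itself. The fractions (\ref{etas}) refer to weak signals, high energy and
full polarization. Their values with partial polarization, radiative
corrections and detector effects have not been calculated here.

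For the purpose of identifying a heavy $Z'$, our analysis favours a long
polarized run at half the maximum energy of the collider.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

We derive Eqs.~(\ref{etas}) and (\ref{real}). It is enough to treat events in
which the $W^-$ decays leptonically, since the others follow by CP
conjugation. For a bounded weight $w$, the Cauchy--Schwarz inequality gives,
in each run,
\begin{equation}
\left[\int w\,(\nu-\nu')\right]^2\le\frac{{\cal S}^2}{4}
\int w^2\left(\sqrt\nu+\sqrt{\nu'}\right)^2 .
\label{cs}
\end{equation}
For weights $w_I$, with $I,I'\in\{L,T,M\}$, define at the SM point
\[
{\cal R}_{II'}=\frac{\partial}{\partial A_{I'}}\int w_I|F|^2,\qquad
V_{II'}=\int w_Iw_{I'}|F|^2 .
\]
Optimizing (\ref{cs}) over linear combinations of the $w_I$ gives, for two
hypotheses close to the SM and to leading order,
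\begin{equation}
{\cal S}^2\ge\varepsilon_WL^\tau\,\frac{\pi\alpha^2\beta}{s}\,
\hat A^{T}\,{\cal R}^TV^{-1}{\cal R}\,\hat A ,
\label{mom}
\end{equation}
where $\hat A$ is the difference of the vectors $(A_L,A_T,A_M)$. The limit
(\ref{bound}) has the same form, with ${\cal R}^TV^{-1}{\cal R}$ replaced by
$\frac83\beta^2\,{\rm diag}(1,2,4)$.

We choose
\begin{equation}
\begin{array}{ll}
w_L^+=1,&w_L^-=(1-z)^2,\\[1mm]
w_T^+=\sin2\vartheta\,\sin2\bar\vartheta\,\cos(\varphi-\bar\varphi),\quad&
w_T^-=\sin^2\theta\,\cos2\varphi,\\[1mm]
w_M^+=\sin\theta\,\sin\vartheta\,\cos\varphi,&w_M^-=w_M^+ .
\end{array}
\end{equation}
All are invariant under the exchange of the two jets,
$(\bar\vartheta,\bar\varphi)\to(\pi-\bar\vartheta,\bar\varphi+\pi)$.

For $\gamma\to\infty$ at fixed $z<1$, the only SM amplitudes in (\ref{amp})
that survive are, with $b=1/(2c_W^2)$,
\begin{equation}
\psi^+_{00}=-\frac{b\sin\theta}{\sqrt2},\qquad
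\left(\psi^-_{00},\psi^-_{-+},\psi^-_{+-}\right)
=\frac{n\sin\theta}{\sqrt2}\left(b,\ \frac{1+z}{1-z},\ -1\right).
\label{he}
\end{equation}
The right-handed amplitudes converge uniformly. For the left-handed ones,
$D=(1-\beta)^2+2\beta(1-z)$ is at least $2\beta(1-z)$, and also at least
$2(1-\beta)\sqrt{2\beta(1-z)}$. It follows from Tab.~1 that
$\sqrt{1-z}\,\psi^-$ is uniformly bounded. Every $w^-$ is $O(\sqrt{1-z})$.
By dominated convergence, $\cal R$ and $V$ therefore tend to the values
computed from (\ref{he}).

Under $(\varphi,\bar\varphi)\to(\varphi+t,\bar\varphi-t)$, each term of
(\ref{decay}) acquires the phase $e^{i(\lambda+\bar\lambda)t}$. The
amplitudes (\ref{he}) have $\lambda+\bar\lambda=0$. Variations of $A_L$,
$A_M$ and $A_T$ carry the harmonics $0$, $\pm1$ and $\pm2$, as do the
corresponding weights. Hence $\cal R$ and $V$ are diagonal in the limit, and
\[
\eta_L=\frac38\,\frac{{\cal R}_{LL}^2}{V_{LL}},\qquad
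\eta_T=\frac3{16}\,\frac{{\cal R}_{TT}^2}{V_{TT}},\qquad
\eta_M=\frac3{32}\,\frac{{\cal R}_{MM}^2}{V_{MM}} .
\]

For $w_L^+$ we have $|{\cal R}_{LL}|=4b/3$ and $V_{LL}=2b^2/3$, so
$\eta_L^+=1$. For $w_L^-$,
\begin{align*}
|{\cal R}_{LL}|&=nb\int(1-z^2)(1-z)^2dz=\frac{8nb}5,\\
V_{LL}&=\frac{n^2}2\int\left[(1-z^2)^3+(1+b^2)(1+z)(1-z)^5\right]dz
=\frac{16n^2}{105}(13+10b^2).
\end{align*}

For $w_M$, the decay integral of $\sin\vartheta\cos\varphi\,|F|^2$ is
$-(\rho_{+0}+\rho_{-0})/\sqrt2$. The average of
$\sin^2\vartheta\cos^2\varphi$ is $3/10$ for a $W^-$ of helicity $\pm1$, and
$2/5$ for helicity $0$. For $\tau=+$ this gives $|{\cal R}_{MM}|=2b/3$ and
$V_{MM}=16b^2/75$, so $\eta_M^+=25/128$. For $\tau=-$,
\begin{align*}
|{\cal R}_{MM}|&=\frac n2\int(1-z^2)\left[b+\frac{2z}{1-z}\right]dz
=\frac{2n}3(1+b),\\
V_{MM}&=\frac{n^2}2\int\left[\frac3{10}(1+z)^4
+\left(\frac3{10}+\frac{2b^2}5\right)(1-z^2)^2\right]dz
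=\frac{4n^2}{75}(21+4b^2).
\end{align*}
Therefore
\begin{equation}
\eta_L^-=\frac{63\,b^2}{130+100\,b^2},\qquad
\eta_M^-=\frac{25\,(1+b)^2}{32\,(21+4b^2)},
\end{equation}
which give the values in (\ref{etas}) for $b=0.649$.

For $w_T$ we only need ${\cal R}_{TT}\neq0$. For $\tau=-$ it is a nonzero
multiple of $\int(1-z^2)\,\partial\rho_{+-}/\partial A_T\,dz$. Since
$\partial\rho_{+-}/\partial A_T=-nz(1+z)$, this integral equals $-4n/15$. For
$\tau=+$, the derivative $\partial|F|^2/\partial A_T$ is a nonzero multiple of
\[
\sin^2\theta\,\sin\vartheta\sin\bar\vartheta\,
(1+\cos\vartheta\cos\bar\vartheta)\cos(\varphi-\bar\varphi).
\]
Integrated with $w_T^+$, the first term gives zero and the second is positive.
Thus $\eta_T^\pm>0$.

Finally, we justify the use of (\ref{mom}) in a minimization over all
anomalous couplings. Fix $\xi$ and a large $\gamma_m$, and let $k^\pm\to0$.
The SM is itself an AGC model, with ${\cal S}=O(k)$ by (\ref{bound}). By the
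triangle inequality, we need only consider AGC models whose distance
(\ref{sig}) from the SM is $O(k)$.

The total rates of these models are bounded, and hence so are their
couplings. Any limit point has the SM distributions. By the argument leading
to (\ref{sign}), it has the SM left-handed amplitudes, so $\delta_Z=0$. Its
right-handed amplitudes are the SM ones up to a sign, and the sign is
positive because $G^+_{\rm AGC}=g_s^+\ne0$. The anomalous couplings thus tend
to zero. Since $\cal R$ is invertible, (\ref{cs}) then shows that they are
$O(k)$. The corrections to (\ref{mom}) are consequently $O(k^3)$, and
(\ref{real}) follows.

\end{document}
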